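# Chaotic switching at the big bang: oscillatory singularities of the Bianchi I Einstein–Vlasov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial singularity of Bianchi I spacetimes filled with massive or massless collisionless matter. Rendall asked in 1996 whether their generalized Kasner exponents can oscillate forever and, if so, whether the oscillations are regular or chaotic. We prove that oscillatory singularities occur for every bounded, compactly supported particle distribution that is nonzero and satisfies the momentum constraint. We also prove that an open set of data of full measure converges to non-flat Kasner states. Neither result needs reflection symmetry. In the reflection-symmetric class the oscillations are chaotic: the three axes can take turns carrying the largest exponent in any prescribed order. In that class the oscillatory data locally form a Cantor family of Lipschitz hypersurfaces, and each such datum lies on the boundary of all three Kasner basins.

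## 1. Introduction

Consider a spacetime with metric $-dt^2+g_{ij}(t)\,dx^idx^j$, filled with collisionless particles of mass $m\ge0$. The covariant momentum $v\in\mathbb R^3$ of each particle is conserved, so the Vlasov equation says that the particle density is a fixed function $f_0(v)$. Put $K=\frac12g^{-1}\partial_tg$ and $\sigma_2(K)=\frac12\big((\operatorname{tr}K)^2-\operatorname{tr}K^2\big)$. In units with $8\pi G=1$, the Einstein equations are [1, 2]

$$
\sigma_2(K)=\rho,\qquad \partial_tK=-(\operatorname{tr}K)K+S+\tfrac12(\rho-\operatorname{tr}S)I, \tag{1.1}
$$

together with $\int f_0v\,dv=0$. Here $E=(m^2+v^Tg^{-1}v)^{1/2}$ and

$$
\rho=\frac1{\sqrt{\det g}}\int f_0E\,dv,\qquad S=\frac1{\sqrt{\det g}}\int f_0\,\frac{g^{-1}vv^T}{E}\,dv .
$$

An expanding solution begins at a singularity. The approach to it is described by the *generalized Kasner exponents* $p_1,p_2,p_3$, the eigenvalues of $K/\operatorname{tr}K$. In vacuum they are constant and satisfy $\sum p_i^2=1$. Such a Kasner solution is flat if its exponents are $(1,0,0)$ in some order. Otherwise exactly one exponent is negative.

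**Rendall's questions.** For dust or a radiation fluid the exponents converge at the singularity. Collisionless matter has an anisotropic pressure that responds to the geometry, and it could prevent convergence. Rendall [1] studied reflection-symmetric solutions and attached to each a string of symbols, recording which exponent becomes the largest as the singularity is approached. He left open whether infinite strings occur and, if they do, whether they are regular or chaotic. The following statements summarize our answers.

**Theorem A (Informal: typical solutions).** *An open set of initial data of full measure leads to non-flat Kasner limits.*

**Theorem B (Informal: oscillation).** *For every particle distribution and every initial metric, some choice of $K$ produces an oscillatory singularity.*

**Theorem C (Informal: chaos).** *In the reflection-symmetric class, every infinite string in three symbols without immediate repetitions is realized by a hypersurface of data.*

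**Theorem D (Informal: basin boundaries).** *In that class the oscillatory set has Hausdorff codimension one. An arbitrarily small perturbation of an oscillatory solution can make any chosen exponent converge to a negative limit.*

**Relation to earlier work.** In the reflection-symmetric class, Rendall proved that a nonpositive exponent forces a Kasner limit [1, Theorem 5.1]. Heinzle and Uggla [2, Theorem 4.3] proved that each orbit in this class tends either to an equilibrium or to a heteroclinic network joining the flat Kasner states. Their theorem does not decide whether the network attracts any orbit, and it allows the network as a generic limit set. Calogero and Heinzle [3] met the same network for more general anisotropic matter, and suggested that it may attract a two-parameter family of orbits in their four-dimensional state space.

Oscillations with Vlasov matter are known in locally rotationally symmetric models of types II and IX [4, 5, 6], which have spatial curvature. For type I without reflection symmetry, the asymptotic results [7, 8] concern late times and small data.

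Codimension-one stable manifolds of heteroclinic chains were constructed for Mixmaster models in [9, 10]. Those chains stay away from the degenerate flat Kasner states, whereas our orbits return to these states in every epoch. Cantor sets of chains occur in Hořava–Lifshitz cosmology [11]; see [12] for stable manifolds in that theory. Fractal basin boundaries were found numerically for the Mixmaster model in [13]. The property in Theorem D is the Wada property of [14].

We use three ideas from elsewhere: phase-space volume as a route to almost-everywhere statements, as in Brehm's work on types VIII and IX [15]; Ważewski's retraction argument [16]; and invariant cone fields for return maps [17]. All estimates are proved below.

## 2. Setting and main results

Fix $m\ge0$ and a function $f_0$ satisfying the following hypothesis.

*Assumption 1.* The function $f_0\ge0$ is measurable, bounded and compactly supported, with $\int f_0\,dv>0$ and $\int f_0v\,dv=0$.

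Let $\mathcal M$ be the eleven-dimensional manifold of pairs $(g,K)$ with $g$ positive definite, $gK$ symmetric, $\sigma_2(K)=\rho$ and $\operatorname{tr}K>0$. Define

$$
\Omega=\frac{\rho}{(\operatorname{tr}K)^2}=\frac12\Big(1-\sum p_i^2\Big)\in\Big(0,\frac13\Big].
$$

This is one third of the usual density parameter. Limits along solutions are always taken toward the singularity.

A solution is of *Kasner type* if $K/\operatorname{tr}K$ converges to a matrix whose eigenvalues are the exponents of a non-flat Kasner solution. It is *oscillatory* if $\liminf\Omega=0<\limsup\Omega$, in which case its exponents do not converge. We denote the corresponding disjoint sets of data by $\mathcal K$ and $\mathcal O$.

*Assumption 2 (reflection symmetry).* The function $f_0$ is unchanged when any two components of $v$ change sign.

Under Assumption 2 the diagonal pairs $(g,K)$ form an invariant five-dimensional manifold $\mathcal M_d$. We put $\mathcal O_d=\mathcal O\cap\mathcal M_d$.

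**Theorem A (Generic Kasner asymptotics).** *Under Assumption 1, a solution is of Kasner type if and only if one of its exponents is nonpositive at some time. The set $\mathcal K$ is open and has full measure in $\mathcal M$. If Assumption 2 also holds, $\mathcal K\cap\mathcal M_d$ has full measure in $\mathcal M_d$.*

**Theorem B (Existence of oscillatory singularities).** *There is an absolute constant $\varepsilon_0\in(0,\frac14)$ such that the following hold under Assumption 1.*

1. *A solution with $\Omega\le\varepsilon_0$ at some time is either of Kasner type or oscillatory. Every oscillatory solution has $\limsup\Omega\ge\frac14$.*
2. *Let $g_0$ be any metric, $n$ any nonzero vector, and $\theta\ge(\rho(g_0)/\varepsilon_0)^{1/2}$. There is $(g_0,K_0)\in\mathcal O$ such that $\operatorname{tr}K_0=\theta$ and $n$ is an eigenvector of $K_0$.*

In $\mathcal M_d$ the exponents are labelled by the coordinate axes. An *epoch* is a maximal time interval on which one fixed $p_i$ is strictly larger than the other two. The *itinerary* lists the indices of the successive epochs, from the initial time toward the singularity. A sequence $\mathbf i=(i_0,i_1,\dots)$ in $\{1,2,3\}$ is *admissible* if $i_{n+1}\ne i_n$ for all $n$.

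**Theorem C (Switching codes).** *Suppose that Assumptions 1 and 2 hold.*

1. *For every admissible sequence there is a Lipschitz hypersurface in $\mathcal M_d$ consisting of oscillatory data with that itinerary.*
2. *Every solution in $\mathcal O_d$ approaches the singularity through an infinite sequence of epochs. If $\varepsilon_n$ is the minimum of $\Omega$ over the $n$th of them, $n\ge1$, then $\varepsilon_n\to0$ and*
$$\varepsilon_n\log(1/\varepsilon_{n+1})\longrightarrow1 .$$

Let $\mathcal K_i\subset\mathcal K\cap\mathcal M_d$ be the set of data with $\lim p_i<0$. These three basins are open and disjoint.

**Theorem D (Geometry of the oscillatory set).** *Suppose that Assumptions 1 and 2 hold.*

1. *Near each of its points, $\mathcal O_d$ is, in suitable smooth coordinates, a union of disjoint four-dimensional Lipschitz graphs parametrized by a Cantor set. Its Hausdorff dimension is four.*
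2. *$\mathcal O_d\subset\partial\mathcal K_1\cap\partial\mathcal K_2\cap\partial\mathcal K_3$.*

The coding is proved only in the reflection-symmetric class, where Rendall posed the question. We do not classify the solutions with $\Omega>\varepsilon_0$ at all times, which form a null set by Theorem A. For $\mathcal M_d$ they are described in [2].

**Method and organization.** Section 3 rescales $K$ so that its eigenvalues become monotone. The solutions that avoid a Kasner limit are then confined to regions of vanishing Liouville volume, which proves Theorem A. Section 4 shows that such a solution, once close to a flat Kasner state, must leave and then return closer to one. A topological argument then gives Theorem B. Section 5 constructs return maps between three cross-sections in $\mathcal M_d$. Each section contains two thin strips, which are stretched across the other two sections. Section 6 deduces Theorems C and D. The derivative estimates are proved in Appendix A.

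## 3. Analysis of the general system

### 3.1. Rescaled equations and matter estimates

Set

$$
h=g^{-1},\quad \alpha=\tfrac12\log\det h,\quad \Pi=e^{-\alpha}K,\quad R=\operatorname{tr}\Pi,\quad d\tau=-e^{\alpha}dt .
$$

A dot denotes $d/d\tau$. The time $\tau$ increases toward the singularity. For the matter we write

$$
\ell=\int f_0E\,dv,\quad V=e^{-\alpha}\ell,\quad w=S/\rho,\quad w_0=1-\operatorname{tr}w,\quad W=w+\tfrac12w_0I .
$$

Then $\Omega=V/R^2$, and (1.1) becomes

$$
\dot h=2\Pi h,\qquad \dot\Pi=-VW,\qquad \sigma_2(\Pi)=V. \tag{3.1}
$$

In particular,

$$
\dot\alpha=R,\qquad \dot R=-V(1+\tfrac12w_0),\qquad \dot V=-V\operatorname{tr}\big(\Pi(I-w)\big). \tag{3.2}
$$

Let $e^{2b_1}\ge e^{2b_2}\ge e^{2b_3}$ be the eigenvalues of $h$, with Euclidean orthonormal eigenvectors $e_1,e_2,e_3$. Thus $\alpha=b_1+b_2+b_3$. Since $\Pi h$ is symmetric, the numbers

$$
\pi_{ij}=e^{b_j-b_i}\,e_i^T\Pi e_j \tag{3.3}
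$$

form a symmetric matrix similar to $\Pi$. Put $\pi_i=\pi_{ii}$, $w_i=e_i^Twe_i$ and $b_0=0$. Norms are Euclidean. In this section the positive constants $c,C$ depend only on $f_0$ and $m$.

**Lemma 3.1.** *For every $h$,*
$$ce^{b_1}\le\ell\le C(1+e^{b_1}),\qquad \|w\|\le C,\qquad 0\le w_j\le Ce^{-\frac32(b_1-b_j)}\quad(j=0,\dots,3).$$

*Proof.* Write $v_j=e_j\cdot v$ and $v_0=m$, so that $E^2=\sum_{j=0}^3e^{2b_j}v_j^2$. The bounds on $\ell$ follow because $\min_{|e|=1}\int f_0|e\cdot v|\,dv>0$. The bound on $w$ follows from $|hv|\le e^{b_1}E$. Finally, $E\ge(e^{b_j}|v_j|)^{1/2}(e^{b_1}|v_1|)^{1/2}$ gives

$$
w_j=\frac1\ell\int f_0\frac{e^{2b_j}v_j^2}{E}\,dv\le\frac{e^{\frac32b_j-\frac12b_1}}{\ell}\int f_0|v_j|^{3/2}|v_1|^{-1/2}dv .
$$

The last integral is bounded uniformly in the frame. ∎

A pressure estimate of the last kind, with exponent $4/3$, is [1, Lemma 4.2].

### 3.2. Kasner solutions and critical solutions

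**Lemma 3.2.** *Every solution exists for all $\tau\ge0$. As $\tau\to\infty$ we have $\alpha\to\infty$ and $V\to0$, and the elapsed proper time is finite. The eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ of $\Pi$ are strictly decreasing. The matrix $\Pi$ converges, and $\|\Pi(\tau)-\Pi(0)\|\le CR(0)$.*

*Proof.* Write $h=AA^T$ with $\dot A=\Pi A$. Then $\hat\Pi=A^{-1}\Pi A$ is symmetric, and

$$
\dot A=A\hat\Pi,\qquad \frac{d\hat\Pi}{d\tau}=-VA^{-1}WA,\qquad A^{-1}wA=\frac1\ell\int f_0\frac{(A^Tv)(A^Tv)^T}{E}\,dv. \tag{3.4}
$$

The last matrix is positive definite with trace at most one. Hence the $\lambda_i$ strictly decrease.

The constraint reads $R^2=\sum\lambda_i^2+2V$, so $\|\hat\Pi\|\le R\le R(0)$. Therefore $A$ and $A^{-1}$ stay bounded on bounded intervals, and the solution is global. Since $b_1\ge\alpha/3$, we have $\dot\alpha=R\ge\sqrt{3V}\ge ce^{-\alpha/3}$. Thus $\alpha\to\infty$, and $|dt|\le Ce^{-2\alpha/3}d\alpha$ is integrable.

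By (3.2), $\int_0^\infty V\,d\tau\le R(0)$. Since $\|W\|\le C$, the claims about $\Pi$ follow. The function $V=\sigma_2(\Pi)$ is integrable and convergent, so it tends to zero. ∎

Call a solution *critical* if $\lambda_3>0$ at all times.

**Lemma 3.3.** *A solution is of Kasner type if and only if it is not critical. Along a critical solution, $h$ increases, $V$ decreases, and $\int^\infty\Omega\,d\alpha=\infty$.*

*Proof.* If $\lambda_3\le0$ at some time, then $\lim\lambda_3<0$ and $\lim R^2=\lim\sum\lambda_i^2>0$. So $\Pi/R$ has a non-flat Kasner limit. The converse is immediate.

Let the solution be critical. The monotonicity of $h$ and $V$ follows from $\dot h=2A\hat\Pi A^T$, (3.2) and (3.4). Since $d\log R/d\alpha=-\Omega(1+\frac12w_0)$, it remains to prove that $R\to0$.

Suppose instead that $\lim R>0$. Then $\lambda_2+\lambda_3\le V/\lambda_1$ is integrable and tends to zero, so $\alpha=\int\lambda_1\,d\tau+O(1)$. By (3.4), the top unit eigenvector $\nu$ of $\hat\Pi$ eventually satisfies $|\dot\nu|=O(V)$. Choose $\tau_0$ with $\int_{\tau_0}^\infty|\dot\nu|\le\frac12$.

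Let $z=A^Tv$, where the constant vector $v$ is chosen so that $z(\tau_0)=\nu(\tau_0)$. Put $\Lambda=\int_{\tau_0}^\tau\lambda_1$. From $\dot z=\hat\Pi z$ we get

$$
|z|\le e^\Lambda,\qquad \frac d{d\tau}\big(e^{-\Lambda}\nu\cdot z\big)=e^{-\Lambda}\dot\nu\cdot z .
$$

Hence $\nu\cdot z\ge\frac12e^\Lambda$. Since $\|A\|=e^{b_1}$, this gives $b_1\ge\alpha-O(1)$. By Lemma 3.1, $V$ is then bounded below by a positive constant, which contradicts Lemma 3.2. ∎

### 3.3. Proof of Theorem A

Lemma 3.3 gives the first assertion. Since $\lambda_3$ strictly decreases, it also shows that $\mathcal K$ is open. We must show that the critical data have measure zero.

**The invariant volume.** Consider the Lagrangian $\sigma_2(\frac12\dot hh^{-1})+V(h)$. Its kinetic term is nondegenerate and invariant under $h\mapsto BhB^T$ for constant invertible $B$. For a constant matrix $N$, the variation $Nh+hN^T$ has momentum $\operatorname{tr}((RI-\Pi)N)$, and it changes $V$ by $-V\operatorname{tr}((I-w)N)$. The Euler–Lagrange equations are therefore

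$$\frac d{d\tau}(RI-\Pi)=-V(I-w).$$

This is the evolution equation in (3.1), and the constraint says that the energy is zero. The slices $\mathcal M_\alpha$ of constant $\alpha$ are transverse to the flow in this energy level. Hence the flow maps between them preserve the symplectic volume $\mu$.

Outside a null subset of $\mathcal M_\alpha$ we have $b_1>b_2>b_3$. Let $Q\in SO(3)$ have columns $e_i$, and put $J_{ij}=2\sinh(b_i-b_j)\pi_{ij}$. By (3.3), $J_{ij}=e_i^T\Pi e_j-e_j^T\Pi e_i$. Taking $N=Q(Q^TdQ+\operatorname{diag}db)Q^T$ shows that the canonical one-form on $\mathcal M_\alpha$ is

$$
(\pi_1-\pi_2)\,db_2+(\pi_1-\pi_3)\,db_3+\sum_{i<j}J_{ij}(Q^TdQ)_{ij}.
$$

Up to a constant factor, with Haar measure $dQ$, we obtain

$$
d\mu=db_2\,db_3\,d(\pi_1-\pi_2)\,d(\pi_1-\pi_3)\,dQ\,dJ. \tag{3.5}
$$

**The volume available to critical orbits.** Let $Z\subset\mathcal M_{\alpha_0}$ be a compact set of critical data. By Lemmas 3.2 and 3.3 there is $M$ such that $\|\Pi\|\le M$ and $b_3\ge-M$ along their orbits for $\tau\ge0$. Constants may now depend on $M$. In particular, $|J|\le C$ and $V\le Ce^{-b_2-b_3}$.

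Fix $(b,Q,J)$ with $V\le1$. This fixes the off-diagonal entries $\pi_{ij}$. Let $F$ be the set of diagonals $(\pi_1,\pi_2,\pi_3)\in(0,M]^3$ that make $(\pi_{ij})$ positive definite with $\sigma_2=V$. Let $|F|$ be its area in the coordinates $(\pi_1-\pi_2,\pi_1-\pi_3)$. Each line parallel to $(1,1,1)$ meets $F$ at most once. So the set $F'=F+[0,V](1,1,1)$ has volume $V|F|$.

On $F$ the three principal $2\times2$ minors are positive and sum to $V$. Thus on $F'$ each of the products

$$q_1=\pi_2\pi_3,\qquad q_2=\pi_1\pi_3,\qquad q_3=\pi_1\pi_2$$

lies in a fixed interval of length $CV$. The map $\pi\mapsto q$ is injective on the positive octant, with Jacobian $2\sqrt{q_1q_2q_3}$. The integral of $q^{-1/2}$ over an interval of length $CV$ is at most $2\sqrt{CV}$. It follows that $V|F|\le CV^{3/2}$, that is, $|F|\le CV^{1/2}$.

For $0<\eta<1$, let $Z_\alpha$ be the set of points of $Z$ whose orbits have $V\le\eta$ on $\mathcal M_\alpha$. Invariance of $\mu$ and (3.5) give

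$$
\mu(Z_\alpha)\le C\eta^{1/4}\int_{b_2,b_3\ge-M}e^{-(b_2+b_3)/4}\,db_2\,db_3\le C\eta^{1/4},
$$

uniformly in $\alpha$. Since $V$ decreases to zero, the sets $Z_\alpha$ increase to $Z$. Letting $\alpha\to\infty$ and then $\eta\to0$ gives $\mu(Z)=0$. Fubini's theorem completes the proof for $\mathcal M$.

For $\mathcal M_d$, restrict the Lagrangian to diagonal metrics. The same argument applies to each ordering of the axes, with $Q$ and $J$ omitted. ∎

## 4. Dynamics near the flat Kasner states

### 4.1. Recurrence

In $\mathcal M_d$ we write $h=\operatorname{diag}(e^{2\beta_1},e^{2\beta_2},e^{2\beta_3})$. In the next lemma, $o(\cdot)$ refers to $\varepsilon\to0$ and is uniform in the solution, in $f_0$ and in $m$.

**Lemma 4.1.** *There is an absolute $\varepsilon_0\in(0,\frac14)$ with the following property. If a critical solution has $\Omega(\tau_0)=\varepsilon\le\varepsilon_0$, then there are $s\ge1/(6\varepsilon)$ and times $\tau_0<\tau_1<\tau_2$ such that:*

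1. *$\alpha(\tau_1)-\alpha(\tau_0)\ge s/2$, $\ \Omega(\tau_1)\ge\frac14-o(1)$, and $V(\tau_1)\ge e^{-o(s)}V(\tau_0)$;*
2. *$\Omega(\tau_2)=e^{-s/10}\le\varepsilon/2$ and $V(\tau_2)\ge e^{-s}V(\tau_0)$;*
3. *if the solution lies in $\mathcal M_d$, some index $i$ satisfies $p_i(\tau_1)=\frac12$ and $\beta_i(\tau_1)-\beta_i(\tau_0)\ge s/5$.*

*Proof.* **Normalization.** Change the spatial coordinates linearly so that $h(\tau_0)=I$; in $\mathcal M_d$ use a diagonal change. Equations (3.1) are also invariant under $(\tau,\Pi,f_0)\mapsto(r\tau,\Pi/r,f_0/r^2)$. We may therefore assume that

$$\tau_0=0,\qquad h(0)=I,\qquad R(0)=1,\qquad \ell(0)=V(0)=\varepsilon .$$

This changes $f_0$, so we will not use the constants of Lemma 3.1.

The $b_i$ are now nonnegative and nondecreasing. Put $D=b_2+b_3$ and $u=b_1-b_2$, and let $E_0$ be the value of $E$ at time $0$. We have

$$E\le e^{b_1}E_0,\qquad |hv|\le e^{b_1}E,\qquad \frac{E^2-e^{2b_1}(e_1\cdot v)^2}{E}\le e^{b_2}E_0 .$$

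Integrating against $f_0$ gives $V\le\varepsilon e^{-D}$, $V\|w\|\le\varepsilon$ and $V(1-w_1)\le\varepsilon e^{-b_1}$. In particular,

$$
V\le e^{-D},\qquad \|\Pi\|\le1+\tau,\qquad 0\le V(1-w_1)\le e^{-u}. \tag{4.1}
$$

When $u\ge1$, the top eigenvalue of $h$ is simple and $\dot b_1=\pi_1$. Put $a=R-\pi_1=\dot D$. Differentiating the eigenvector equation gives

$$
\dot e_1=\sum_{j=2,3}\frac{2e^{2b_j}\,e_1^T\Pi e_j}{e^{2b_1}-e^{2b_j}}\,e_j=O(\|\Pi\|e^{-2u}).
$$

Consequently

$$
\dot a=-V(1-w_1)+O(\|\Pi\|^2e^{-2u}). \tag{4.2}
$$

The constraint is $V=\pi_1a-\pi_{12}^2-\pi_{13}^2+(\pi_2\pi_3-\pi_{23}^2)$. The bracket lies in $[0,a^2/4]$, so (3.3) yields

$$
\pi_1a-2\|\Pi\|^2e^{-2u}\le V\le Ra. \tag{4.3}
$$

**A large gap opens.** By (3.2), $d\log\Omega/d\alpha\le3\Omega$. Thus $\Omega$ cannot reach $2\varepsilon$ before $\alpha=1/(6\varepsilon)$. There is therefore $s\ge1/(6\varepsilon)$ such that

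$$\Omega\le2\varepsilon\ \text{ for }0\le\alpha\le s,\qquad \Omega\ge s^{-2}\ \text{ at }\alpha=s .$$

Indeed, if $\Omega$ reaches $2\varepsilon$, take the first value of $\alpha$ at which it does. Otherwise use $\int\Omega\,d\alpha=\infty$.

For $0\le\alpha\le s$ we have $R\ge e^{-3\varepsilon s}$. Since $V$ decreases, $V\ge s^{-2}e^{-6\varepsilon s}=e^{-o(s)}$ on this interval. By (4.1), $D=o(s)$ there. For $s/2\le\alpha\le s$ it follows that $u\ge\alpha-2D\ge s/2-o(s)$. Since $dD/d\alpha=a/R$, there is a time $\bar\tau$ in this range at which $a<\pi_1$.

Write $\bar a=a(\bar\tau)$. By (4.3), $\bar a\ge V(\bar\tau)\ge e^{-o(s)}$. Also $\bar\tau V(\bar\tau)\le\int V\,d\tau\le1$, so $\bar\tau\le e^{o(s)}$.

**Departure and return.** Let $\tau_3=\bar\tau+s/(8\bar a)\le e^{o(s)}$. On $[\bar\tau,\tau_3]$ we have $\|\Pi\|\le e^{o(s)}$. As long as $a\le2\bar a$ on this interval, $D$ grows by at most $s/4$. Since $b_1$ and $b_3$ are nondecreasing, $u\ge s/5$. Then (4.1) and (4.2) give $|\dot a|\le2e^{-s/5}$. By continuity,

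$$a=(1+o(1))\bar a,\qquad u\ge s/5\qquad\text{on all of }[\bar\tau,\tau_3].$$

At $\tau_3$ we have $D\ge s/9$, hence $V\le e^{-s/9}$. Therefore $\Omega\le V/a^2<e^{-s/10}$ at this time, and (4.3) gives $\pi_1=o(a)$.

Choose $\tau_1\in(\bar\tau,\tau_3)$ with $\pi_1=a=R/2$. There (4.3) gives $V\ge(1-o(1))a^2$, which proves (1). In $\mathcal M_d$ the vector $e_1$ spans a coordinate axis and $b_1\ge u\ge s/5$, which proves (3). Finally choose $\tau_2\in(\tau_1,\tau_3)$ with $\Omega=e^{-s/10}$. There $V\ge\Omega a^2\ge e^{-s}$, which proves (2). ∎

### 4.2. Proof of Theorem B

Suppose that a solution is not of Kasner type and has $\Omega\le\varepsilon_0$ at some time. It is critical, so we can apply Lemma 4.1 repeatedly, starting each step at the preceding $\tau_2$. The times tend to infinity and the values of $\varepsilon$ tend to zero. Thus $\liminf\Omega=0$ and $\limsup\Omega\ge\frac14$. This proves (1).

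For (2), put $\varepsilon=\rho(g_0)/\theta^2$ and choose a $g_0$-orthonormal basis whose first vector is parallel to $n$. The positive semidefinite symmetric $2\times2$ matrices $P$ of trace one form a closed disc. For each $P$ define

$$
K_P=\theta\begin{pmatrix}1-r&0\\0&rP\end{pmatrix},\qquad r(1-r)+r^2\det P=\varepsilon .
$$

The second equation is the constraint. It has a unique solution $r\in(0,\frac12)$, which is continuous in $P$.

Suppose that none of the data $(g_0,K_P)$ is critical. Then each has a unique time $\tau(P)\ge0$ at which $\lambda_3=0$. This time is continuous in $P$, because $\lambda_3$ is strictly decreasing. Since $\sigma_2(\Pi)>0$, the kernel of $\Pi$ at that time is a line. We obtain a continuous map from the disc to $\mathbb{RP}^2$.

On the boundary circle, $P$ has rank one and $\tau(P)=0$. The kernel then runs once through the lines of the plane $n^\perp$. This loop is not contractible in $\mathbb{RP}^2$, a contradiction. Hence some $(g_0,K_P)$ is critical, and it is oscillatory by (1). ∎

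## 5. Analysis of the return maps

From now on we work in $\mathcal M_d$, and all indices refer to the coordinate axes. The equations are

$$
\dot\beta_i=\pi_i,\qquad \dot\pi_i=-VW_i,\qquad V=\pi_1\pi_2+\pi_1\pi_3+\pi_2\pi_3, \tag{5.1}
$$

where $W_i=w_i+\frac12w_0>0$. A solution with $\pi_i\le0$ at some time belongs to $\mathcal K_i$.

Write $\mathcal V(\beta)=e^{-\alpha}\ell$ and $\beta_0=0$. Lemma 3.1 and differentiation under the integral give, for $1\le i\le3$ and $0\le j\le3$,

$$
w_j\le Ce^{-\frac32(\beta_i-\beta_j)},\qquad |\nabla w_j|\le Cw_j,\qquad \partial_i\log\mathcal V=w_i-1. \tag{5.2}
$$

If $\max(\beta_1,\beta_2,\beta_3)\ge0$, then also

$$
\mathcal V\asymp\exp\big(\max(\beta_1,\beta_2,\beta_3)-\beta_1-\beta_2-\beta_3\big). \tag{5.3}
$$

Here $\asymp$ means that the ratio lies between two positive constants depending only on $f_0$ and $m$.

### 5.1. Cross-sections

Fix a sufficiently large number $u_*$. For $\{i,j,k\}=\{1,2,3\}$, call $u_j=\beta_i-\beta_j$ and $u_k=\beta_i-\beta_k$ the *gaps*. Define the open convex set

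$$
\mathcal B_i=\big\{\beta:\ \min(u_j,u_k,\beta_i)>\max(u_*,\tfrac45u_j,\tfrac45u_k)\big\}
$$

and the section

$$
\Sigma_i=\big\{\beta\in\mathcal B_i,\ \ p_i=\tfrac12,\ \ y:=\pi_k/\pi_i\in(-\tfrac12,\tfrac32)\big\}.
$$

On $\Sigma_i$ we have $\pi_j=(1-y)\pi_i$, and the constraint reads $\pi_i^2(1+y-y^2)=\mathcal V(\beta)$. So $(\beta,y)$ are coordinates on $\Sigma_i$. Exchanging $j$ and $k$ replaces $y$ by $1-y$. The section is transverse to the flow, because (5.2) gives

$$
\frac d{d\tau}(\pi_i-\pi_j-\pi_k)=-V(W_i-W_j-W_k)\le-\tfrac12V\quad\text{on }\Sigma_i. \tag{5.4}
$$

We state the estimates for $(i,j,k)=(1,2,3)$; they hold for every permutation. Start at $(\beta,y)\in\Sigma_1$ at time $0$, and let $u$ be the *initial* value of $\beta_1-\beta_2$. Initially $\beta_1>\frac45u$ and $\frac45u<\beta_1-\beta_3<\frac54u$. Below, $o(1)$ refers to $u\to\infty$ and is uniform in the data.

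Rescale time by a constant so that $\pi(0)=(1,1-y,y)$. Then (5.1) holds with

$$
V(\tau)=(1+y-y^2)\,\mathcal V(\beta(\tau))/\mathcal V(\beta(0)). \tag{5.5}
$$

We write $\Delta\beta_i=\beta_i(\tau)-\beta_i(0)$.

**Lemma 5.1.** *If $ue^{-u}\le y\le\frac12$, the datum belongs to $\mathcal K_1$.*

*Proof.* Let $[0,T_0]\subset[0,u]$ be the maximal interval on which $\pi_1\ge0$ and $\pi_2+\pi_3\ge1-1/u$. All $\pi_i$ decrease, so on this interval

$$\beta_1-\beta_2\ge u-\tau,\qquad \beta_1-\beta_3\ge\tfrac45u-\tfrac12\tau,\qquad \beta_1\ge\tfrac45u .$$

By (5.2), (5.3) and (5.5),

$$V\le Ce^{-\tau},\qquad W_2\le Ce^{-\frac32(u-\tau)}+Ce^{-\frac65u},\qquad W_3\le Ce^{-\frac65u+\frac34\tau}.$$

Integration gives $\pi_2=1-y+O(e^{-u})$ and $\pi_3=y+O(e^{-6u/5})$. So the inequality for $\pi_2+\pi_3$ stays strict. Moreover $V\ge\pi_2\pi_3\ge\frac14ue^{-u}$, which is incompatible with $V\le Ce^{-\tau}$ at $\tau=u$. Hence $T_0<u$ and $\pi_1(T_0)=0$. ∎

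### 5.2. Passage to the next section

We now consider the *strip* $|y|\le ue^{-u}$. Put

$$
a=\pi_1+\pi_3,\qquad x=\pi_3/a,\qquad T_1=20u,\qquad L=1/a(T_1),\qquad X=x(T_1).
$$

The passage has two stages. In the first, $\beta_2$ overtakes $\beta_1$. In the second, almost all the pressure is along the second axis, and the orbit follows the asymptotic system of [1, Section 3].

**Lemma 5.2.** *Let $|y|\le ue^{-u}$.*

1. *On $[0,T_1]$,*
$$V\asymp e^{-\tau}+e^{-u},\quad \pi_1=O(e^{-\tau}+ue^{-u}),\quad \pi_2=1+O(ue^{-u}),\quad \pi_3=y+O(e^{-6u/5}),$$
*and $W_3=O(e^{-6u/5})$. Moreover $L\asymp e^u$ and $X=Ly+o(1)$.*
2. *If also $X\in[-\frac13,\frac43]$, there is a first time $T_2>T_1$ at which $\pi_2=a$, and $T_2<e^{2u}$. On $[T_1,T_2]$,*
$$w_0+w_1+w_3=O(e^{-15u}),\qquad La=1+O(e^{-12u}),\qquad x=X+O(e^{-12u}).$$
*At $T_2$ the orbit crosses $\Sigma_2$ at a point $(\beta',y')$ with $y'=x(T_2)$. Both gaps of $\beta'$ equal $(1+o(1))L$.*

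*Proof.* (1) Work on the maximal initial subinterval of $[0,T_1]$ on which $|\pi_2-1|+|\pi_3|\le u^{-2}$. There $\Delta\beta_2=\tau+o(1)$ and $\Delta\beta_3=o(1)$. The constraint gives $\pi_1=(V-\pi_2\pi_3)/(\pi_2+\pi_3)$, so

$$-2|\pi_3|\le\pi_1\le2V+2|\pi_3|. \tag{5.6}$$

The lower bound gives $\Delta\beta_1\ge-1$. By (5.3) and (5.5), $V\asymp e^{-\tau}+e^{-u-\Delta\beta_1}$. Hence $\int V\le C$, and the upper bound in (5.6) gives $\Delta\beta_1\le C$. This proves the estimate for $V$.

By (5.2), $W_3\le Ce^{-6u/5}$ and $W_2\le C\min(1,e^{-\frac32(u-\tau)})+Ce^{-6u/5}$. Integration gives the estimates for $\pi_2$ and $\pi_3$. They improve the assumed bound, so everything holds on $[0,T_1]$. The estimate for $\pi_1$ follows from (5.6).

At $T_1$ we have $\pi_2a=V-\pi_1\pi_3=V+O(u^2e^{-2u})$. Thus $L\asymp e^u$ and $X=Ly+O(e^{-u/5})$.

(2) Put $G=\beta_2-\max(0,\beta_1,\beta_3)$, so that $G(T_1)=19u+O(1)$. Work on the maximal interval starting at $T_1$ on which

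$$\pi_2\ge a,\qquad \tau\le e^{2u},\qquad G\ge10u .$$

There $w_0+w_1+w_3=O(e^{-15u})$, and $V\le R(0)^2/3=\frac43$. So $\pi_1$ and $\pi_3$ change by $O(e^{-13u})$. This gives the estimates for $a$ and $x$.

Since $x(1-x)\ge-\frac49-o(1)$, we have

$$
V=a\big(\pi_2+x(1-x)a\big)\ge\tfrac12a\pi_2,\qquad \dot\pi_2=-(1+o(1))V\le-\frac{\pi_2}{3L}. \tag{5.7}
$$

The interval therefore has length $O(uL)$ and ends before $e^{2u}$. During it, $\beta_1$ and $\beta_3$ change by $O(u)$. By (5.7), $d\beta_2/d\pi_2=-(1+o(1))L\,(1+O(a/\pi_2))$. Hence

$$
\beta_2(\tau)-\beta_2(T_1)=(1+o(1))L\big(\pi_2(T_1)-\pi_2(\tau)\big)+O(u). \tag{5.8}
$$

The function $G$ increases while $\pi_2\ge\frac12$. Afterwards $G\ge L/3$ by (5.8). So the interval can end only with $\pi_2=a$.

At that time (5.8) shows that $\beta_2-\beta_1$ and $\beta_2-\beta_3$ equal $(1+o(1))L$, and that $\beta_2\ge(1-o(1))L$. Thus $\beta'\in\mathcal B_2$. Finally $\pi_3/\pi_2=x\in(-\frac12,\frac32)$. ∎

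We write $\Phi_{12}(\beta,y)=(\beta',y')$ on the domain specified in Lemma 5.2(2), and define $\Phi_{ij}$ for all $i\ne j$ by permuting the indices. By transversality these maps are smooth. The proof of the next lemma is postponed to Appendix A.

**Lemma 5.3.** *Let $\xi=(\xi_\beta,\xi_y)$ be a tangent vector to $\Sigma_1$. On the strip,*
$$dX(\xi)=L\xi_y+O(u^2|\xi|).$$
*On the domain of $\Phi_{12}$,*
$$dy'(\xi)=L\xi_y+O(u^2|\xi|),\qquad d\beta'(\xi)=O(e^{6u}|\xi|).$$

## 6. Proofs of Theorems C and D

**Invariant cones.** At a point of $\Sigma_i$, let $\underline u$ be the smaller gap and consider the cone

$$|\xi_\beta|\le e^{\underline u/2}|\xi_y| .$$

A vector in this cone satisfies $|\xi|\le2e^{u/2}|\xi_y|$. Since $L\asymp e^u$, Lemma 5.3 gives

$$
dX(\xi)=(1+o(1))L\xi_y,\qquad dy'(\xi)=(1+o(1))L\xi_y,\qquad |d\beta'(\xi)|\le Ce^{6u}|dy'(\xi)|. \tag{6.1}
$$

The new smaller gap is $\underline u'=(1+o(1))L$. For $u_*$ large, the maps $\Phi_{ij}$ therefore send cones into cones. They expand the $y$-component of cone vectors by at least $\underline u'/4$, and $\underline u'\ge\underline u^2$.

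Call a regular $C^1$ arc in $\Sigma_i$ a *crossing arc* if it is tangent to the cones and $y$ runs exactly over $[-\frac14,\frac54]$ along it. This notion is unchanged when $y$ is replaced by $1-y$.

**Lemma 6.1.** *A crossing arc in $\Sigma_i$ meets all three basins. For each $j\ne i$, its points at which $\Phi_{ij}$ is defined and $y'\in[-\frac14,\frac54]$ form one compact subarc, which is mapped onto a crossing arc in $\Sigma_j$. The two subarcs are disjoint, and all other points of the arc are of Kasner type.*

*Proof.* Take $i=1$. The points with $y=-\frac14$ and $y=\frac54$ lie in $\mathcal K_3$ and $\mathcal K_2$. The point with $y=\frac12$ lies in $\mathcal K_1$ by Lemma 5.1.

Along the arc, $|d(ue^{-u})/dy|\le2ue^{-u/2}<1$. So the arc meets the strip $|y|\le ue^{-u}$ in a single subarc. By (6.1) and Lemma 5.2(1), $X$ increases along this subarc from below $-cu$ to above $cu$. On the part where $X\in[-\frac13,\frac43]$, the function $y'=X+o(1)$ is also increasing. This gives the required subarc for $j=2$, and it lies in the interior of the domain of $\Phi_{12}$.

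Every other point of the arc in the strip has $x\notin[0,1]$ at time $T_1$ or $T_2$. Then $\pi_1$ or $\pi_3$ is negative, so the point is of Kasner type. The same argument applies to the strip near $y=1$, with $j=3$. A point outside both strips has $y<0$, or has $y>1$, or is covered by Lemma 5.1, possibly after exchanging the axes 2 and 3. ∎

**The invariant graphs.** Fix an admissible sequence $\mathbf i$ and $\beta\in\mathcal B_{i_0}$. The segment $\{\beta\}\times[-\frac14,\frac54]$ is a crossing arc. Let $y_n$ be the $y$-coordinate of $\Phi_{i_{n-1}i_n}\circ\dots\circ\Phi_{i_0i_1}$. Let $I^n_{\mathbf i}(\beta)$ be the set of $y$ for which $y_n(\beta,y)$ is defined and lies in $[-\frac14,\frac54]$.

By Lemma 6.1 and induction, these sets are nested compact intervals, each mapped onto a crossing arc. By the expansion estimate, for $n\ge1$ their lengths are at most

$$d_n=6u_*^{-2^n}.$$

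They therefore shrink to a single point $Y_{\mathbf i}(\beta)$. Distinct sequences with the same first symbol give distinct points.

Let $Y^n_{\mathbf i}(\beta)$ be the unique point of $I^n_{\mathbf i}(\beta)$ at which $y_n=\frac12$. By (6.1), $dy_n$ does not vanish on nonzero cone vectors. The implicit function theorem shows that $Y^n_{\mathbf i}$ is smooth. The nonzero tangent vectors of its graph lie outside the cones, so $|\nabla Y^n_{\mathbf i}|\le1$. Since $\mathcal B_{i_0}$ is convex, $Y^n_{\mathbf i}$ is $1$-Lipschitz. As $|Y_{\mathbf i}-Y^n_{\mathbf i}|\le d_n$, the function $Y_{\mathbf i}$ is $1$-Lipschitz and depends continuously on $\mathbf i$.

An orbit starting on the graph of $Y_{\mathbf i}$ makes infinitely many passages, and its gaps tend to infinity. On the sections $\Omega=(1+y-y^2)/4$ is bounded below, while at the times $T_1$ we have $\Omega=O(e^{-u})\to0$. So the orbit is oscillatory. By Lemma 6.1, every point of $\Sigma_i$ on none of the graphs is of Kasner type. Hence

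$$
\mathcal O_d\cap\Sigma_i=\bigsqcup_{\mathbf i:\ i_0=i}\operatorname{graph}Y_{\mathbf i}. \tag{6.2}
$$

**Every orbit in $\mathcal O_d$ meets a section.** Such an orbit is critical and has $\liminf\Omega=0$. Apply Lemma 4.1 repeatedly, obtaining numbers $s_n$ with $s_{n+1}\ge\frac16e^{s_n/10}$. Then $s_1+\dots+s_{n-1}=o(s_n)$. At the time $\tau_1$ of the $n$th step it follows that $\mathcal V\ge e^{-o(s_n)}$.

All the $\beta_j$ increase along the orbit, so they are bounded below. By (5.3), the two smaller ones are $o(s_n)$ at this time. By Lemma 4.1(3), some index has $p_i=\frac12$ and $\beta_i\ge s_n/5-O(1)$. Thus $\beta\in\mathcal B_i$ for large $n$. Since the orbit is critical, $0<y<1$, and the point lies in $\Sigma_i$.

*Proof of Theorem C.* Consider a passage $\Phi_{12}$ of an oscillatory orbit. All $\pi_i$ are positive, and initially $\pi_1$ is strictly the largest. By Lemma 5.2, $\pi_3<\pi_2$ throughout the passage.

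On $[0,u/2]$ the difference $\pi_1-\pi_2$ strictly decreases, because $W_1=1-o(1)$ and $W_2=o(1)$ there. On $[u/2,T_1]$ we have $\pi_1=o(1)$ and $\pi_2=1+o(1)$. On $[T_1,T_2]$ we have $\pi_1<a\le\pi_2$. So the passage contains exactly one change of epoch, from 1 to 2.

It follows that the points of the graph of $Y_{\mathbf i}$ have itinerary $\mathbf i$. Flowing a small open piece of this graph for a short time does not change the itinerary and gives a Lipschitz hypersurface. This proves (1).

For (2), every orbit in $\mathcal O_d$ reaches one of these graphs. During a passage $a$ decreases to $(1+o(1))/L$ and $\pi_2\le1$. So the ratio $r=a/\pi_2$ lies between $(1+o(1))/L$ and $1+o(1)$. Therefore

$$\Omega\ge\frac r{(1+r)^2}\ge\frac{1+o(1)}L ,$$

and $\Omega(T_1)=(1+o(1))/L$.

On $[0,u/2]$ the function $\pi_1-\pi_2-\pi_3$ decreases from zero. So between a section and the next change of epoch all $p_i\le\frac12$, which gives $\Omega\ge\frac14$. The minimum of $\Omega$ over an epoch is therefore its minimum over the corresponding passage: $\varepsilon_n=(1+o(1))/L_n$. By Lemma 5.2, $L_n\to\infty$ and $\log L_{n+1}=(1+o(1))L_n$. This proves (2). ∎

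*Proof of Theorem D.* Every orbit in $\mathcal O_d$ meets a section, and $\mathcal O_d$ and the basins are invariant. It therefore suffices to prove the local statements at a point of (6.2).

Restrict $\beta$ to a small ball and $y$ to the interior of $I^n_{\mathbf i}(\beta)$, with $n$ large. The graphs in this neighbourhood are indexed by the admissible continuations of $(i_0,\dots,i_n)$, which form a Cantor set. A flow box over this neighbourhood gives the local description in (1).

Over a bounded subset of $\mathcal B_i$, the set (6.2) lies within distance $d_n$ of $2^n$ graphs of $1$-Lipschitz functions. It is therefore covered by $O(2^nd_n^{-3})$ balls of radius $d_n$. For every $\eta>0$ we have $2^nd_n^\eta\to0$, so its Hausdorff dimension is at most three. The set $\mathcal O_d$ is swept out from the three sets (6.2) by a smooth flow, so its dimension is at most four. It contains a Lipschitz hypersurface, so its dimension is exactly four.

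Finally, each interval $I^n_{\mathbf i}(\beta)$ is mapped onto a crossing arc. By Lemma 6.1 it contains points of all three basins. These intervals shrink to $Y_{\mathbf i}(\beta)$, which proves (2). ∎

## Appendix A. Proof of Lemma 5.3

Let $\delta$ denote the derivative with respect to the initial data in the direction $\xi$, at a fixed rescaled time. By (5.2) and (5.5),

$$
\delta\log V=O(|\xi|)-\sum_{i=1}^3(1-w_i)\,\delta\beta_i,\qquad |\delta\dot\pi_i|\le CVW_i\big(|\xi|+|\delta\beta|\big). \tag{A.1}
$$

**The first stage.** By Lemma 5.2(1), $\int_0^{T_1}(1+\tau)V\,d\tau\le C$. Gronwall's inequality, applied to $|\xi|+\sup_{[0,\tau]}|\delta\pi|$, gives

$$|\delta\pi|\le C|\xi|,\qquad |\delta\beta|\le C(1+\tau)|\xi|\qquad\text{on }[0,T_1].$$

Since $W_3=O(e^{-6u/5})$, it follows that $\delta\pi_3=\xi_y+O(e^{-6u/5}|\xi|)$. At $T_1$ we have $\delta V=O(ue^{-u}|\xi|)$. Differentiating $V=\pi_2a+\pi_1\pi_3$ there gives $\delta a=O(ue^{-u}|\xi|)$. As $X=O(u)$ on the strip,

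$$
\delta x=\frac{\delta\pi_3-x\,\delta a}{a}=L\xi_y+O(u^2|\xi|)\qquad\text{at }T_1. \tag{A.2}
$$

At $T_1$ we also have $W_1+W_3=O(e^{-15u})$, so $\dot x=o(1)$. Since $dT_1(\xi)=O(|\xi|)$, the estimate for $dX$ follows.

**The second stage.** Put $T=e^{2u}$, $\eta=e^{-15u}$ and $N=|\xi|+\sup_{[T_1,T_2]}|\delta\beta|$. On $[T_1,T_2]$ we have $V\le C$. The quantities $W_1$, $W_3$, $1-w_2$ and $\nabla W_2$ are all $O(\eta)$; for the last one, use $W_2=1-w_1-w_3-\frac12w_0$. Hence (A.1) gives

$$
|\delta\dot\pi_1|+|\delta\dot\pi_3|\le C\eta N,\qquad |\delta\dot\pi_2|\le C\big(|\xi|+|\delta\beta_1|+|\delta\beta_3|+\eta N\big).
$$

Integrating successively over an interval of length at most $T$, we obtain

$$
|\delta\beta_1|+|\delta\beta_3|\le CT|\xi|+CT^2\eta N,\qquad |\delta\pi_2|\le CT^2|\xi|+CT^3\eta N,
$$

and then $N\le CT^3|\xi|+CT^4\eta N$. Since $T^4\eta=e^{-7u}$, we conclude that

$$N\le Ce^{6u}|\xi|,\qquad |\delta\pi_2|\le Ce^{4u}|\xi| .$$

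The variations $\delta\pi_1$ and $\delta\pi_3$ change by $O(T\eta N)=O(e^{-7u}|\xi|)$ during this stage. Together with Lemma 5.2(2), this shows that (A.2) also holds at $T_2$.

**The arrival time.** The time $T_2$ is determined by $\pi_2-a=0$. By (5.4) and (5.7), the time derivative of $\pi_2-a$ at $T_2$ is at most $-a^2/4\le-ce^{-2u}$. So $dT_2(\xi)=O(e^{6u}|\xi|)$. Also $\dot x=O(L\eta)=O(e^{-14u})$. Therefore

$$
dy'(\xi)=\delta x+\dot x\,dT_2(\xi)=L\xi_y+O(u^2|\xi|),\qquad d\beta'(\xi)=\delta\beta+\pi\,dT_2(\xi)=O(e^{6u}|\xi|).\qquad∎
$$

## References

[1] A. D. Rendall, The initial singularity in solutions of the Einstein–Vlasov system of Bianchi type I, *J. Math. Phys.* 37 (1996); arXiv:gr-qc/9505017.

[2] J. M. Heinzle and C. Uggla, Dynamics of the spatially homogeneous Bianchi type I Einstein–Vlasov equations, *Class. Quantum Grav.* 23 (2006); arXiv:gr-qc/0512031.

[3] S. Calogero and J. M. Heinzle, Dynamics of Bianchi type I solutions of the Einstein equations with anisotropic matter, *Ann. Henri Poincaré* 10 (2009); arXiv:0809.1008.

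[4] A. D. Rendall and K. P. Tod, Dynamics of spatially homogeneous solutions of the Einstein–Vlasov equations which are locally rotationally symmetric, *Class. Quantum Grav.* 16 (1999).

[5] A. D. Rendall and C. Uggla, Dynamics of spatially homogeneous locally rotationally symmetric solutions of the Einstein–Vlasov equations, *Class. Quantum Grav.* 17 (2000).

[6] S. Calogero and J. M. Heinzle, Oscillations toward the singularity of LRS Bianchi type IX cosmological models with Vlasov matter, *SIAM J. Appl. Dyn. Syst.* 9 (2010); arXiv:1011.3982.

[7] E. Nungesser, Isotropization of non-diagonal Bianchi I spacetimes with collisionless matter at late times assuming small data, *Class. Quantum Grav.* 27 (2010), 235025.

[8] H. Barzegar, D. Fajman and G. Heißel, Isotropization of slowly expanding spacetimes, arXiv:1904.13290.

[9] F. Béguin, Aperiodic oscillatory asymptotic behavior for some Bianchi spacetimes, *Class. Quantum Grav.* 27 (2010), 185005.

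[10] S. Liebscher, J. Härterich, K. Webster and M. Georgi, Ancient dynamics in Bianchi models: approach to periodic cycles, *Comm. Math. Phys.* 305 (2011), 59–83.

[11] J. Hell, P. Lappicy and C. Uggla, Bifurcations and chaos in Hořava–Lifshitz cosmology, arXiv:2012.07614.

[12] H. Sprink and P. Lappicy, Stable manifolds of heteroclinic chains in Hořava–Lifshitz cosmology, arXiv:2610.18283.

[13] N. J. Cornish and J. J. Levin, The mixmaster universe is chaotic, *Phys. Rev. Lett.* 78 (1997); arXiv:gr-qc/9605029.

[14] J. Kennedy and J. A. Yorke, Basins of Wada, *Physica D* 51 (1991), 213–225.

[15] B. Brehm, Bianchi VIII and IX vacuum cosmologies: almost every solution forms particle horizons and converges to the Mixmaster attractor, arXiv:1606.08058.

[16] T. Ważewski, Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires, *Ann. Soc. Polon. Math.* 20 (1947), 279–313.

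[17] J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973.
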